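# Davenport's constant for groups of the form $\mathbb Z_p^{r-1}\oplus\mathbb Z_{pd}$ and $\mathbb Z_3\oplus\mathbb Z_{3m}\oplus\mathbb Z_{3n}$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine Davenport's constant of $\mathbb Z_p^{r-1}\oplus\mathbb Z_{pd}$ whenever the prime $p$ and the integer $d$ exceed a bound depending only on $r$. In rank three all primes are allowed. We also determine it for all groups $\mathbb Z_3\oplus\mathbb Z_{3m}\oplus\mathbb Z_{3n}$.

## 1. Introduction and Notation

Davenport's constant $D(G)$ of a finite abelian group $G$ is the smallest length which forces a sequence in $G$ to have a non-empty subsequence with sum 0. For $G=\mathbb Z_{d_1}\oplus\dots\oplus\mathbb Z_{d_r}$ with $d_1|\dots|d_r$ one has $D(G)\ge M(G)=1+\sum(d_i-1)$. Equality holds for $p$-groups and in rank at most two [O], it can fail in rank four [GS], and it is conjectured in rank three.

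Bhowmik and Schlage-Puchta [BS] proved equality for $\mathbb Z_3\oplus\mathbb Z_3\oplus\mathbb Z_{3d}$. With Halupczok [BHS] they treated $\mathbb Z_3\oplus\mathbb Z_{3n}^2$ for $(n,6)=1$, assuming Property B, which is now a theorem [R]. Pop, Rad and Ţurcaş [PRT] recently settled $\mathbb Z_m^3\oplus H$, where $m\le4$ and $H$ is a $p$-group of rank at most three with $p\nmid m$. These results rest on an analysis of the configurations in one small quotient group. We extend the theorem of [BS] in two directions. The first replaces $\mathbb Z_3^3$ by $\mathbb Z_p^r$.

**Theorem 1.**

1. *For every $r$ there is a constant $C(r)$ such that*
$$D(\mathbb Z_p^{r-1}\oplus\mathbb Z_{pd})=pd+(r-1)(p-1)$$
*for all primes $p\ge C(r)$ and all integers $d\ge C(r)$.*
2. *There is an absolute constant $d_0$ such that $D(\mathbb Z_p\oplus\mathbb Z_p\oplus\mathbb Z_{pd})=pd+2p-2$ for every prime $p$ and every $d\ge d_0$.*

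The bound on $d$ does not grow with $p$, and the prime factors of $d$ are unrestricted. Neither hypothesis in part 1 can be dropped. Indeed, $D(G)>M(G)$ for $\mathbb Z_p^3\oplus\mathbb Z_{2p}$ with $p$ odd [GS], and for $\mathbb Z_2^4\oplus\mathbb Z_{2d}$ with $d\ge3$ odd (see [GY, Proposition 2.2]).

The second extension settles the rank three conjecture for $d_1=3$. Its case $m=1$ is the theorem of [BS].

**Theorem 2.** *For all positive integers $m|n$ we have $D(\mathbb Z_3\oplus\mathbb Z_{3m}\oplus\mathbb Z_{3n})=3m+3n+1$.*

The rank three conjecture predicts $d_0=1$. We do not prove this, and we do not compute the constants. Theorem 1 uses no computer calculation, whereas Theorem 2 is a short deduction from a computer-assisted lemma of [PRT] and a result on groups of rank two.

For Theorem 1 we begin with the inductive method of Delorme, Ordaz and Quiroz [DOQ], as refined in [BS, BHS]. A counterexample leaves a multiset of $O_r(p)$ elements of $\mathbb Z_p^r$ and a function $f$ taking small positive integer values on its non-empty zerosums. Instead of listing configurations, we use Plünnecke's inequality to show that, outside a controlled set of elements, $pf$ is a linear form with bounded denominators. A congruence of Chevalley–Warning type then gives a contradiction.

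The elements of a multiset are regarded as labelled. The empty set counts as a zerosum, and a multiset with no other zerosum is *zerosum free*. We write $\sigma(A)$ for the sum of $A$, and $\Sigma(T)=\{\sigma(A):A\subseteq T\}$. For a function $w$ on $T$ put $w(A)=\sum_{a\in A}w(a)$. Lines and hyperplanes pass through the origin. For a subspace $U$ of $\mathbb Z_p^r$ let $T_U$ be the part of $T$ in $U$; we say that $U$ *misses* the other elements.

Let $\mathcal O$ be the ring of rationals with denominator prime to $p$. Binomial coefficients $\binom xj$ with $x\in\mathcal O$ are read modulo $p$. The *degree* of a $\mathbb Z_p$-valued function of $A\subseteq T$ is its degree as a multilinear polynomial in the indicators $x_a$ of the conditions $a\in A$.

Let $f$ be an integer-valued function on the zerosums of a multiset $T\subseteq\mathbb Z_p^r$. We call $f$ *tame* if there are a subspace $V$, a partition $T=T_1\cup E$ with
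$$T_1\subseteq V,\qquad |E|\le(p-1)\operatorname{codim}V+p,\tag{1}$$
and an $\mathcal O$-valued function $f_1$ on the subsets of $T_1$, such that:

- (T1) $\binom{f_1}{i}$ has degree at most $pi$ for every $i$;
- (T2) for zerosums $A\cup B$ with $A\subseteq T_1$ and $B\subseteq E$, the difference $f(A\cup B)-f_1(A)$ depends only on $B$.

Section 2 collects the auxiliary results on $\mathbb Z_p^r$. The two theorems are proved in Sections 3 and 4.

## 2. Some results on subset sums in $\mathbb Z_p^r$

We shall need three statements.

**Proposition 1.** *Let $T\subseteq\mathbb Z_p^r$ be a multiset.*

1. *If $f$ is tame and $\phi$ is a function on the subsets of $T$ with $\deg\phi+pj+r(p-1)<|T|$, then*
$$\sum_{\sigma(A)=0}(-1)^{|A|}\phi(A)\binom{f(A)}j=0.$$
2. *Let $r=2$ and let $p$ be odd. If $f:T\to\mathbb Q$ satisfies $f(A)\in\mathbb Z$ for all zerosums $A$, then $f$ is tame.*
3. *Let $0<\varepsilon\le1$ and let $p$ be large in terms of $r$ and $\varepsilon$. If every subspace $U$ misses at least $(1+\varepsilon)p\operatorname{codim}U$ elements of $T$, then $\Sigma(T)=\mathbb Z_p^r$.*

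We use the following standard facts.

- If $\deg\phi<|T|$, then $\sum_{A\subseteq T}(-1)^{|A|}\phi(A)=0$.
- If $T\subseteq V$, then every function of $\sigma(A)$ has degree at most $(p-1)\dim V$.
- If $w:T\to\mathcal O$ and $b\in\mathcal O$, then $\binom{w(A)+b}j$ has degree at most $j$. This follows by expanding $(1+z)^b\prod_a\bigl(1+x_a((1+z)^{w(a)}-1)\bigr)$.
- (Lucas) $\binom{px+u}{pj+v}=\binom xj\binom uv$ for $x\in\mathcal O$ and integers $0\le u,v<p$.

They give a criterion for tameness.

> (L) If (1) holds and there is some $w:T_1\to\mathcal O$ such that $pf(A\cup B)-w(A)$ depends only on $B$, then $f$ is tame.

To see this, write $w(A)=pf_1(A)+u$ with $f_1(A)\in\mathcal O$ and an integer $0\le u<p$. Then $\binom{f_1}i=\binom w{pi}$, and on zerosums $u$ depends only on $B$.

*Proof of Proposition 1(1).* Let $\beta(B)\in\mathcal O$ be the difference in (T2). On zerosums we have
$$\binom{f(A\cup B)}j=\sum_{i=0}^j\binom{f_1(A)}{j-i}\binom{\beta(B)}i.$$
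The term $i=0$ contributes the alternating sum over all subsets of $T$ of a function of degree at most $r(p-1)+\deg\phi+pj$. This sum is 0. For $i\ge1$ fix $B$ and sum over $A\subseteq T_1$. The degree is now at most $(p-1)\dim V+\deg\phi+p(j-1)$, which is less than $|T_1|$ by (1). So these terms vanish too. ∎

Identify $(a_1,\dots,a_r)$ with the linear form $\sum a_\nu X_\nu$, and let $\Pi_T$ be the product of the forms in $T$. Lift the coordinates to functions $a_\nu:T\to\mathbb Z$. For integers $b_\nu$ and $i_1+\dots+i_r=|T|$ we have
$$\sum_{A\subseteq T}(-1)^{|T|-|A|}\prod_\nu\binom{a_\nu(A)+b_\nu}{i_\nu}=[X_1^{i_1}\cdots X_r^{i_r}]\,\Pi_T.\tag{2}$$
This is seen from the terms of degree $|T|$ in
$$\prod_\nu(1+X_\nu)^{b_\nu}\prod_{t\in T}\Bigl(\prod_\nu(1+X_\nu)^{a_\nu(t)}-1\Bigr).$$

Put $I=(X_1^p,\dots,X_r^p)$, and call $T$ *complete* if $|T|=r(p-1)$ and $\Pi_T\notin I$. The function $\binom{x-1}{p-1}$ is the indicator of $p|x$. Hence for complete $T$ there is a constant $\kappa\ne0$ in $\mathbb Z_p$ with
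$$\sum_{\sigma(A)=h}(-1)^{|A|}=\kappa\qquad\text{for all }h\in\mathbb Z_p^r.\tag{3}$$
In particular $\Sigma(T)=\mathbb Z_p^r$. This is the permanent criterion of [ALM].

The case $j=1$ of the next lemma is a version of Peng's addition theorem [P].

**Lemma 1.** *Let $j\in\{1,2\}$. Suppose that $T\subseteq\mathbb Z_p^2$ has at least $(j+1)p-1$ non-zero elements, and that every line misses at least $jp-1$ elements. Then some $T'\subseteq T$ with $|T'|=(j+1)p-2$ satisfies $\Pi_{T'}\notin(X^{jp},Y^p)$.*

*Proof.* Suppose that $j=2$ and that a line other than the span of $Y$ contains $p$ non-zero elements. Their product is a non-zero multiple of $X^p$ modulo $Y^p$, so it suffices to apply the case $j=1$ to the rest.

Otherwise we can select $(j+1)p-1$ non-zero elements with at most $p$ on each line. If at most one line contains more than $p$ non-zero elements, this follows from the hypotheses. If two lines do, then $j=1$ and these two lines suffice. Replace $T$ by the selection.

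Over the algebraic closure substitute $X+\alpha Y$ for $X$, where $\alpha\notin\mathbb Z_p$. This preserves $(X^{jp},Y^p)$ and gives every form in $T$ a non-zero coefficient of $Y$. On setting $X=1$ and $Y=t$, the product $\Pi_T$ becomes a non-zero multiple of
$$\Pi=\prod_{\nu=1}^s(t-\rho_\nu)^{m_\nu},\qquad1\le m_\nu\le p,\qquad\sum m_\nu=(j+1)p-1,$$
with distinct $\rho_\nu$. Put $Q=\prod(t-\rho_\nu)$ and $F=\Pi/Q$.

If the lemma fails, the coefficient of $t^{p-1}$ vanishes in every $F\cdot Q/(t-\rho_\nu)$. The cofactors $Q/(t-\rho_\nu)$ span the polynomials of degree less than $s$. Thus $F=F_0+t^pF_1$, where $F_0=0$ or $\deg F_0\le p-1-s$.

We have $QF'=uF$ with $u=\sum(m_\nu-1)Q/(t-\rho_\nu)$. So $QF_0'-uF_0$ is divisible by $t^p$. Its degree is at most $p-2$, hence it vanishes. If $F_0\ne0$, comparing residues in $F_0'/F_0=u/Q$ shows that the order of $F_0$ at $\rho_\nu$ is congruent to $m_\nu-1$ modulo $p$, and therefore at least $m_\nu-1$. This gives $\deg F_0\ge(j+1)p-1-s$, which is too large. So $t^p$ divides $F$, contradicting $m_\nu\le p$. ∎

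**Lemma 2.** *Let $p$ be odd and let $T$ satisfy the hypotheses of Lemma 1 with $j=2$. Let $L$ be the kernel of the sum map $\mathbb Z^T\to\mathbb Z_p^2$. Then the indicator vectors of the zerosums generate a subgroup of $L$ of finite index prime to $p$.*

*Proof.* It suffices to show that a homomorphism $\theta:L\to\mathbb Z_p$ vanishing on all zerosums is 0. The map $x\mapsto(x,a_1(x)/p,a_2(x)/p)\bmod p$ on $L$ has kernel $pL$. Hence
$$\theta(x)=\lambda(x)+\alpha_1a_1(x)/p+\alpha_2a_2(x)/p$$
for some linear form $\lambda$ on $\mathbb Z_p^T$.

If $(\alpha_1,\alpha_2)\ne0$, change coordinates so that $(\alpha_1,\alpha_2)=(1,0)$. Take $T'$ from Lemma 1 with $j=2$, and sum $(-1)^{|A|}\theta(A)$ over its zerosums. The form $\lambda$ contributes 0, since $2p-1<|T'|$. The function $\binom{a+p-1}{2p-1}$ equals $a/p$ if $p|a$, and 0 otherwise. So by (2) the rest contributes $\pm[X^{2p-1}Y^{p-1}]\Pi_{T'}\ne0$, a contradiction. Thus $\theta=\lambda$.

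Delete any three elements of $T$. As $p\ge3$, Lemma 1 with $j=1$ gives a complete subset $T'$ of the rest. Put
$$\Psi(h)=\sum_{A\subseteq T',\ \sigma(A)+h=0}(-1)^{|A|}\lambda(A).$$
The product of $\lambda(A)$ with the indicator of $\sigma(A)+h=0$ has total degree at most $2p-1$ in $h$ and the $x_a$. Only monomials containing all $2p-2$ variables $x_a$ survive the summation. So $\Psi$ is affine, and it is linear because $\Psi(0)=0$.

For $v\in T\setminus T'$, the vanishing of $\lambda$ on zerosums and (3) give $\Psi(v)=-\kappa\lambda(v)$. Hence $\lambda$ respects every linear relation among the three deleted elements. Relations among at most three elements span the kernel of $\mathbb Z_p^T\to\mathbb Z_p^2$, so $\theta=0$. ∎

*Proof of Proposition 1(2).* If Lemma 2 applies, then $f(L)\subseteq\mathcal O$. Since $p\mathbb Z^T\subseteq L$, criterion (L) holds with $V=\mathbb Z_p^2$, $E=\emptyset$ and $w=pf$.

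Otherwise (1) holds with $\dim V\le1$ and $T_1=T_V=\{v_1,\dots,v_s\}$. For $A\subseteq T_1$ write $A_i=A\cap\{v_1,\dots,v_i\}$. Call $A$ *useful* if $A\cup B$ is a zerosum for some $B\subseteq E$. If $A$ and $A'$ are useful and $\sigma(A_i)=\sigma(A_i')$, then replacing $A_i$ by $A_i'$ in $A\cup B$ gives another zerosum. Hence $f(A_i)-f(A_i')\in\mathbb Z$.

For each pair $(i,h)$ choose, if possible, a useful $A'$ with $\sigma(A_i')=h$, and set $\omega_i(h)=f(A_i')$. For useful $A$ the numbers $n_i=f(A_i)-\omega_i(\sigma(A_i))$ are integers, and $n_0=0$. The difference $n_i-n_{i-1}$ is a function $\psi_i$ of the pair $(\sigma(A_{i-1}),x_{v_i})$. Extend $\psi_i$ by 0 to pairs which do not occur, and put $f_1=\sum\psi_i$. For a zerosum $A\cup B$ we get
$$f(A\cup B)-f_1(A)=f(B)+\omega_s(-\sigma(B)),$$
which is (T2). As $\dim V\le1$, each $\binom{\psi_i}e$ has degree at most $p$. Vandermonde's identity now gives (T1). ∎

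Part 3 is an additive basis statement. By [AB], $2(p-1)$ bases suffice in every dimension, but we need a constant close to 1 in fixed dimension. We derive it from the comparison of log canonical and $F$-pure thresholds. A remark in Section 3 shows that rank three does not require this input.

**Lemma 3.** *Let $p$ be large in terms of $r$ and $N$. Let $F$ be a product of non-zero linear forms over $\mathbb Z_p$ in $r$ variables. Suppose that each non-zero subspace $U$ contains fewer than $N\dim U$ factors, counted with multiplicity. Then $F^{\lfloor p/N\rfloor}\notin I$.*

*Proof.* We use two results.

- The log canonical threshold of a product of complex linear forms is $\min_U\dim U/n_U$, where $n_U>0$ is the number of factors in $U$ [T].
- Let $F$ be a complex polynomial with $F(0)=0$, and let $t$ be a positive rational below its log canonical threshold. Then $F$ is defined over a finitely generated ring $\mathcal A\subseteq\mathbb C$ such that its reduction modulo every maximal ideal of $\mathcal A$ has $F$-pure threshold greater than $t$ at the origin [HY, Theorem 6.8].

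In characteristic $p$, the relation $F^n\in I$ implies that the $F$-pure threshold is at most $n/p$. So these reductions satisfy $F^{\lfloor tp\rfloor}\notin I$.

Suppose there are counterexamples $F_p$ for infinitely many $p$. Each has fewer than $Nr$ factors. A non-principal ultraproduct of the algebraic closures of these fields $\mathbb Z_p$ is isomorphic to $\mathbb C$. The $F_p$ therefore define a complex product $F$, whose factors have the same linearly dependent subsets as those of $F_p$ for almost all $p$ in the sense of the ultrafilter. Its log canonical threshold exceeds $t=1/N$.

The resulting ring $\mathcal A$ is finitely presented. So for almost all $p$ it has a homomorphism to the algebraic closure of $\mathbb Z_p$ taking $F$ to $F_p$. The kernel is a maximal ideal, which gives a contradiction. ∎

**Lemma 4.** *For all $r$ and $\delta>0$ there is an $s$ such that the following holds for large $p$. If $T$ consists of at most $rp$ non-zero elements of $\mathbb Z_p^r$, then the linear span of the $\Pi_A$, $A\subseteq T$, contains a product $\prod\ell_i^{m_i}$ of powers of at most $s$ non-zero linear forms, with*
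$$\sum m_i\ge|T|-\delta p,\qquad\sum_{\ell_i\in U}m_i\le|T_U|+\delta p\quad\text{for all subspaces }U.$$

*Proof.* We first recall a fact on products of linear forms (compare [AP]). If $T\subseteq W$ and every hyperplane of $W$ misses at least $n$ elements, then the products of $n$ elements of $T$ span $\operatorname{Sym}^nW$. To see this, induct on $n+\dim W$ and pick a non-zero $\ell\in T$. The products containing $\ell$ span $\ell\operatorname{Sym}^{n-1}W$, and the others span $\operatorname{Sym}^n(W/\langle\ell\rangle)$ modulo $\ell$.

Now induct on the dimension $e$ of a subspace $W$ containing $T$. The case $e\le1$ is trivial. As long as some hyperplane of $W$ contains at least $\delta p/2$ of the remaining elements, split these elements off. This happens at most $2r/\delta$ times. Apply the inductive hypothesis to each part with $\delta^2/(4r)$ in place of $\delta$. The total error in each inequality is at most $\delta p/2$.

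Let $T_0$ be the rest, and put $n=\max(0,|T_0|-\lfloor\delta p/2\rfloor)$. Its products of $n$ elements span $\operatorname{Sym}^nW$. Choose $s_0=\lceil4r^2/\delta\rceil$ vectors of $W$, any $e$ of which are independent, and give them exponents at most $n/s_0+1$ with sum $n$.

A subspace containing $W$ contains all of $T_0$. Any other subspace contains fewer than $r$ of the chosen vectors, whose exponents add up to at most $\delta p/2$. Multiplying the products obtained from all parts proves the lemma. ∎

*Proof of Proposition 1(3).* By Edmonds' base packing theorem [E], a multiset contains $n$ disjoint bases if every subspace $U$ misses at least $n\operatorname{codim}U$ elements. Put $\delta=\varepsilon/(4r)$. Let $T'$ be the union of $\lfloor(1-2\delta)p\rfloor$ disjoint bases in $T$, and keep at least $\varepsilon p$ further bases in reserve.

Lemma 4, applied to $T'$, gives a product $\prod\ell_i^{m_i}$ with
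$$\sum m_i\ge r(p-1)-\tfrac34\varepsilon p,\qquad\sum_{\ell_i\in U}m_i\le(1-\delta)p\dim U.$$
Fix $N>2s/\delta$, and put $F=\prod\ell_i^{e_i}$ with $e_i=\lceil m_i/\lfloor p/N\rfloor\rceil$. For large $p$ Lemma 3 applies to $F$. Since $\prod\ell_i^{m_i}$ divides $F^{\lfloor p/N\rfloor}$, it is not in $I$. Hence $\Pi_A\notin I$ for some $A\subseteq T'$ with $|A|=\sum m_i$.

A form outside $I$ of degree less than $r(p-1)$ stays outside $I$ after multiplication by a suitable variable. The same is therefore true for a suitable member of any given basis. Using one reserve basis at each step, we extend $A$ to a complete set, and (3) applies. ∎

## 3. Proof of Theorem 1

Let $G=\mathbb Z_p^{r-1}\oplus\mathbb Z_{pd}$ and $K=pG\cong\mathbb Z_d$, and let $\pi:G\to G/K\cong\mathbb Z_p^r$ be the projection. Note that
$$M(G)=r(p-1)+(d-1)p+1.$$
A *block* is a non-empty subset with sum in $K$. It is *short* if it has at most $p$ elements. By the theorem of Alon and Dubiner [AD] there is an integer $c=c(r)$ such that any $cp$ elements of $G$ contain a short block. The first reduction follows [BHS].

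**Lemma 5.** *Let $d>4c$, and let $S\subseteq G$ be zerosum free with $|S|=M(G)$. Every family of disjoint short blocks in $S$ avoiding a given set of at most $p-1$ elements extends to such a family with at least $d-c$ members. For this family there is a generator $\gamma$ of $K$ such that fewer than $c$ members have a sum other than $\gamma$.*

*Proof.* As long as there are fewer than $d-c$ members, at least $cp$ elements remain available. The sums of the final $N\ge d-c$ members are zerosum free in $K$. By [BEN], a zerosum free multiset of $N>d/2$ elements of $\mathbb Z_d$ has an element $\gamma$ of multiplicity greater than $2N-d$. So fewer than $d-N\le c$ sums differ from $\gamma$. The multiplicity exceeds $d/2$, hence $\gamma$ has order $d$. ∎

The main step is to exclude what is left after removing these blocks.

**Theorem 3.** *Let $p$ and $d$ be large in terms of $r$ and $k$, and let $\gamma$ generate $K$. Then there is no multiset $R\subseteq G$ with $r(p-1)+(k-1)p+1$ elements all of whose blocks have their sum in $\{\gamma,2\gamma,\dots,(k-1)\gamma\}$.*

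*Proof.* Suppose that $R$ exists. Define $f$ on the zerosums of $\pi(R)$ by $\sigma(A)=f(A)\gamma$ and $0\le f(A)<k$. Then $f$ vanishes only on the empty set. We shall show that $f$ is tame. All constants below depend only on $r$ and $k$.

(i) *Choice of the subspace.* Put $\varepsilon=1/(4r)$. Among the subspaces $V$ which miss at most $(1+2\varepsilon)p\operatorname{codim}V$ elements of $\pi(R)$, choose one of least dimension $e$. Let $R_V$ be the part of $R$ in $\pi^{-1}(V)$.

By minimality, every proper subspace $U$ of $V$ misses more than $(1+2\varepsilon)p(e-\dim U)$ elements of $\pi(R_V)$. Proposition 1(3), applied in $V$, gives
$$\pi(\Sigma(R_V\setminus Y))=V\qquad\text{for all }Y\subseteq R_V\text{ with }|Y|\le\varepsilon p.\tag{4}$$
For such a $Y$ and $h\in V$, choose $B\subseteq R_V\setminus Y$ with $\pi(\sigma(B))=-h$. Every element of $\Sigma(Y)$ above $h$ then lies in $\{0,\gamma,\dots,(k-1)\gamma\}-\sigma(B)$. Hence
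$$|\Sigma(Y)|\le k|V|.\tag{5}$$

(ii) *A small set with many sums.* There is a set $Y_0\subseteq R_V$ with $|Y_0|\le\varepsilon p/2$ such that $P=\Sigma(Y_0)$ satisfies
$$|P|\ge\bigl(\varepsilon/(8r)\bigr)^r|V|.\tag{6}$$
This is trivial for $e=0$. Otherwise we build $Y_0$ one element at a time, by an argument from [AD].

Suppose that the current set $Z=\pi(\Sigma(Y_0))$ has $x^e$ elements, where $1\le x\le p/2$. By (4), the images of the unused elements contain a basis of $V$. By the Loomis–Whitney inequality, $Z$ meets at least $x^{e-1}$ cosets of $\langle v\rangle$ for some member $v$ of this basis. At most $x^e/p\le x^{e-1}/2$ of these cosets lie inside $Z$. Therefore
$$|Z\cup(Z+v)|\ge x^e+\tfrac12x^{e-1}\ge\Bigl(x+\frac1{4r}\Bigr)^e.$$
Starting from $x=1$, we reach (6) after at most $\lfloor\varepsilon p/2\rfloor$ steps.

Put $R_1=R_V\setminus Y_0$ and $E=R\setminus R_1$. Then $|E|\le p\operatorname{codim}V+5p/8$, so (1) holds for $p\ge3r$.

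(iii) *A bounded subset of $K$.* Split $R_1$ into a bounded number $s$ of sets $Y_i$ of size at most $\varepsilon p/2$, and put $Z=\bigcup_{i=1}^s\Sigma(Y_i)$. Applying (5) to the sets $Y_0\cup Y_i$ and using (6), we get
$$|P+Z|\le sk|V|\le C_1|P|.$$
The Plünnecke–Ruzsa inequality [TV, Section 6.5] then gives $|iZ-jZ|\le C_1^{i+j}|P|$ for all $i,j$.

Let $\mathcal B=\Sigma(R_1)\subseteq sZ$ and $\Omega=(\mathcal B+\mathcal B-\mathcal B)\cap K$. By (4), for each $u\in V$ we can choose some $b(u)\in\mathcal B$ above $u$. The sets $\Omega+b(u)$ are disjoint, so
$$|\Omega|\,|V|\le|3sZ-sZ|\le C_1^{4s}k|V|.$$
Thus $|\Omega|\le C_2$ for an integer $C_2$ independent of $p$ and $d$.

(iv) *A character which is small on $\mathcal B$.* Write $\|\cdot\|$ for the distance to the nearest integer. By Dirichlet's approximation theorem there is an integer $1\le a\le10^{C_2}$ such that $\|ax/d\|\le1/10$ whenever $x\gamma\in\Omega$. Extend $\gamma\mapsto a/d$ to a character $\chi_0:\pi^{-1}(V)\to\mathbb R/\mathbb Z$. We correct it by the usual averaging argument for approximate homomorphisms (see [K]).

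Let $\delta(u,v)\in[-\frac1{10},\frac1{10}]$ represent $\chi_0(b(u)+b(v)-b(u+v))$. The identity
$$\delta(u,v)+\delta(u+v,y)=\delta(v,y)+\delta(u,v+y)$$
holds modulo 1, and hence exactly. Let $\beta(u)$ be the mean of $\delta(u,y)$ over $y\in V$. Averaging the identity gives $\delta(u,v)=\beta(u)+\beta(v)-\beta(u+v)$. So $\psi(u)=\chi_0(b(u))-\beta(u)$ is a character of $V$.

The character $\chi=\chi_0-\psi\circ\pi$ agrees with $\chi_0$ on $K$, and $\|\chi(b(u))\|=|\beta(u)|\le1/10$. Each $x\in\mathcal B$ differs from $b(\pi(x))$ by an element of $\Omega$. Hence $\|\chi(x)\|\le1/5$ for all $x\in\mathcal B$.

(v) *Conclusion.* For $v\in R_1$ let $\theta(v)\in[-\frac15,\frac15]$ represent $\chi(v)$. Then $|\theta(A)|\le1/5$ for all $A\subseteq R_1$. Indeed, by induction on $|A|$ we have $|\theta(A)|\le2/5$, and $\theta(A)$ is within $1/5$ of an integer.

Let $A\cup B$ and $A'\cup B$ be zerosums modulo $K$, where $A,A'\subseteq R_1$ and $B\subseteq E$. Then
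$$\theta(A)-\theta(A')\equiv\frac ad\bigl(f(A\cup B)-f(A'\cup B)\bigr)\pmod1.$$
For $d\ge2k\cdot10^{C_2}$ both sides have absolute value below $1/2$, so they are equal.

Put $w=pd\,\theta/a$. The values of $pd\,\theta$ are integers, because $G$ has exponent $pd$. For $p>10^{C_2}$ the values of $w$ therefore lie in $\mathcal O$. We have just shown that $pf(A\cup B)-w(A)$ depends only on $B$, so $f$ is tame by (L).

The function $\binom{f-1}{k-1}$ is an integer combination of the $\binom fj$ with $j<k$. By Proposition 1(1), its alternating sum over the zerosums of $\pi(R)$ vanishes. But only the empty set contributes to this sum, and it contributes $\pm1$. ∎

*Proof of Theorem 1.* Suppose that $S\subseteq G$ is zerosum free with $|S|=M(G)$, and put $k=2c$. By Lemma 5, $S$ contains $d-k$ disjoint short blocks whose sums all equal a generator $\gamma$ of $K$. At least $r(p-1)+(k-1)p+1$ elements remain. Since $S$ is zerosum free, every block among them has its sum in $\{\gamma,\dots,(k-1)\gamma\}$. This contradicts Theorem 3 and proves part 1.

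For part 2 only finitely many primes remain, and $p=2$ is classical (see [GY, Proposition 2.2]). So let $r=3$, fix an odd prime $p$, and let $d$ be large in terms of $p$.

Some coset of $K$ contains at least $d/p^2$ elements of $S$. Any $p$ of them form a block which meets at most $p$ of the $d-k$ blocks above. Its sum therefore lies in $\{\gamma,\dots,(k+p)\gamma\}$. Comparing two such blocks which differ in one element, we see that the elements of $S$ in this coset take at most $2(k+p)+1$ values. Hence some $g$ occurs at least $(2c+1)p$ times in $S$.

If $g\in K$, apply Lemma 5 to $c$ blocks $\{g\}$ together with $c$ blocks of $p$ copies of $g$. It shows that $g=pg$ generates $K$, which is impossible for $d\ge p$. So $g\notin K$.

Now apply Lemma 5 to $c$ blocks of $p$ copies of $g$, avoiding $p-1$ further copies. We find that $pg$ generates $K$, and that there are $d-k$ disjoint short blocks with sum $pg$ avoiding these copies. In particular $g$ has order $pd$, and $G=H\oplus\langle g\rangle$ with $H\cong\mathbb Z_p^2$.

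Put $e=(k-1)p$. The $d-k$ blocks and the $p-1$ copies represent $jg$ for all $0\le j<pd-e$. Choose a set $T$ of $2p-1+e$ of the other elements. Let $y:T\to\mathbb Z$ lift the coordinate along $g$, and regard $T$ as a multiset in $H$. Every non-empty zerosum $A$ in $H$ satisfies
$$y(A)\equiv w(A)\pmod{pd}$$
for an integer $1\le w(A)\le e$. Put $w(\emptyset)=0$.

The linear relations among the indicator vectors of these zerosums are spanned by integer relations of size bounded in terms of $|T|$, hence of $p$. The values $w(A)$ satisfy each of these relations modulo $pd$. As $d$ is large, they satisfy them exactly. So $w$ comes from a function $T\to\mathbb Q$.

The function $f=(w-y)/p$ is integral on zerosums, and hence tame by Proposition 1(2). On zerosums we have $(1+z)^{w-1}\equiv(1+z)^{y-1}(1+z^p)^f$ modulo $p$, and so
$$\binom{w(A)-1}e=\sum_j\binom{y(A)-1}{e-pj}\binom{f(A)}j.$$
Since $e+2(p-1)<|T|$, Proposition 1(1) shows that the alternating sum of the right side over all zerosums vanishes. On the left only the empty set contributes, and it gives $\pm1$. This contradiction proves part 2. ∎

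*Remark.* For $r=3$, statement (4) has an elementary proof, so part 2 does not depend on Lemma 3. Take $c\ge7$. Since $f$ is additive on disjoint blocks, fewer than $k$ elements of $R$ lie in $K$. So $T=\pi(R_V\setminus Y)$ has more than $9p$ non-zero elements.

Choose $W\subseteq V$ of least dimension which misses at most $3p\dim(V/W)$ elements of $T$. Then $W\ne0$, and every hyperplane of $W$ misses more than $3p$ elements of $T_W$. The extension procedure at the end of Section 2, started from the empty set, gives $\Sigma(T_W)=W$. The other elements contain a complete subset of $V/W$. This follows from Lemma 1 if $\dim(V/W)=2$, and is immediate in lower dimension.

## 4. Proof of Theorem 2

We follow the tripling method of van Emde Boas and Kruyswijk [EK], which was developed for kernels of even order, and borrow the passage to complements from [PRT]. The following facts on $\mathbb Z_3^3$ are proved in [PRT, Section 5]. The proof of (a) is computer-assisted.

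- (a) For any multiset of 10 elements there are integers $c_A$, indexed by its non-empty zerosums, such that $\sum c_A=1$ and $\sum_{A\ni v}c_A=0$ for every element $v$.
- (b) A multiset without a non-empty zerosum of length at most 3 has at most 8 distinct elements. If it has 8, these add up to 0.
- (c) Such a multiset with 13 elements has a zerosum of length at least 11.

We also need the value of van Emde Boas' invariant $\nu$ in rank at most two ([GGZ, Theorem 3.4.11]; see [GY, Section 1]).

- (d) Let $K\ne0$ have rank at most two, and let $U\subseteq K$ be zerosum free with $|U|=D(K)-2$. Then $K\setminus\Sigma(U)$ lies in a coset $\alpha+N$ of a subgroup $N$ with $\alpha\notin N$.

*Proof of Theorem 2.* Let $G=\mathbb Z_3\oplus\mathbb Z_{3m}\oplus\mathbb Z_{3n}$, $K=3G$ and $D=D(K)=m+n-1$. By [O] we may assume $K\ne0$. Define blocks and short blocks as before, with $p=3$, and suppose that $S$ is zerosum free with $|S|=M(G)=3D+4$.

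Remove disjoint short blocks as long as possible, stopping once $D-2$ have been removed. Let their number be $D-1-t$, where $t\ge1$, and let $U\subseteq K$ be the multiset of their sums. The remainder $R$ has at least $3t+7$ elements. If $t\ge2$, then $R$ has no short block. Its image in $\mathbb Z_3^3$ then has multiplicities at most 2, so $|R|\le16$ and $t\le3$ by (b).

If $t=3$, the image of $R$ consists of two copies of a zerosum of length 8. As $D(\mathbb Z_3^3)=7$, each copy splits into two blocks. This gives $D$ disjoint blocks in $S$, and hence a non-empty zerosum, which is impossible.

In the other two cases we find a set $T\subseteq R$ of 10 elements and a multiset $U'\subseteq K$ of $D-2$ elements, such that $U'\cup\{\sigma(A)\}$ is zerosum free for every block $A\subseteq T$.

If $t=1$, take $U'=U$ and any $T$.

If $t=2$, then (c) gives a block $Z\subseteq R$ with at least 11 elements. Choose $T\subset Z$, and put $U'=U\cup\{z\}$ with $z=-\sigma(U)-\sigma(Z)$. For a block $A\subseteq T$, the multiset $U\cup\{\sigma(A),\sigma(Z\setminus A)\}$ is zerosum free. Adjoining $z$ turns it into a minimal zerosum. Its proper subset $U'\cup\{\sigma(A)\}$ is therefore zerosum free.

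By (d) we now have $-\sigma(A)\in\alpha+N$ for all blocks $A\subseteq T$. With the integers from (a) we obtain
$$0=-\sum_Ac_A\sigma(A)\in\alpha+N,$$
contradicting $\alpha\notin N$. Hence $D(G)=M(G)$. ∎
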